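\documentclass[prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Pf}{\mathrm{Pf}\,}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Does a Chiral Higgs Sector Have to Be Light?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supersymmetric Higgs sector can contain $H_u$ without $H_d$ if other chiral
fields cancel the anomalies. The known models of this kind need hard
supersymmetry breaking and tie the new fermion masses to the weak scale.
We remove both restrictions for every anomaly-free field content with standard
charge quantization. After adding vectorlike matter, which contains no $H_d$,
and confining gauge interactions, a renormalizable superpotential makes the
exotic states arbitrarily heavy without breaking supersymmetry or electroweak
symmetry. The low energy theory is the MSSM with a composite $H_d$.
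We also show that no chiral Higgs sector can be made massive at tree level with
soft breaking and Standard Model gauge interactions alone, and we classify the
sectors which a Higgs expectation value can make massive. A mirror fourth
generation is worked out in detail.
\end{abstract}

\maketitle

\section{Introduction}
The down-type Higgs of the Minimal Supersymmetric Standard Model (MSSM) has three
tasks. It gives mass to down-type fermions, cancels the anomalies of $H_u$, and
supplies a Dirac partner for the Higgsino. Ibe, Rajaraman and
Surujon~\cite{IRS} asked whether one can do without it. They found four
{\it chiral Higgs sectors}, a mirror fourth generation and three colorless
models, which contain $H_u$ but no field with the quantum numbers of $H_d$.

In these models the new fermions get their masses from electroweak symmetry
breaking. Some of the masses require hard supersymmetry breaking of order one,
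and some require operators suppressed only by the weak scale. Such fermions do
not decouple. Higgs data have since excluded a perturbative fourth
generation~\cite{Eberhardt}. Sets of up to four new multiplets were classified
in~\cite{BF}, and the minimal set of chiral leptons compatible with
$h\to\gamma\gamma$ is now excluded in the perturbative regime~\cite{Barducci}.
Later supersymmetric models with one Higgs either keep an inert
$H_d$~\cite{DMM} or use a lepton doublet as the Higgs~\cite{RBP}.

Chiral fermions can also become massive through strong dynamics, with no
symmetry breaking (see~\cite{WY} for a review). Razamat and
Tong~\cite{RT,Tong} did this with supersymmetric confinement for several
families of representations. One of them is a Standard Model (SM) generation,
and the possible use for a heavy fourth generation was noted in~\cite{Tong}.
Two things are missing for our purpose. Their SM construction adds a vectorlike
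pair of lepton doublets, and so would bring back $H_d$. Also, although every
anomaly-free representation is expected to admit such a gapped phase, we know of
no general construction by this method.

In this note we give one. Our main result is the following.

{\it Let $V$ be any anomaly-free set of chiral superfields with standard charge
quantization, containing $n\geq0$ copies of $H_u$ and no $H_d$. One can add
vectorlike matter containing neither $H_u$ nor $H_d$, gauge an asymptotically
free product of symplectic groups under which the $H_u$ are neutral, and choose
a renormalizable superpotential, so that all states are massive in a
supersymmetric vacuum which preserves the SM gauge group.}

The only dynamical input is the known low energy description of Sp$(N)$ with
$2N+4$ fundamentals~\cite{Seiberg,IP}. SM gauge interactions are treated as a
weak perturbation at the confinement scale. The partner of the Higgsino is a
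bound state, so $H_d$ is absent from the Lagrangian but present in the spectrum.
An elementary $H_u$ with a composite $H_d$ was proposed in~\cite{Hybrid}, and
composite SM fields from SU(2) with six doublets appear in~\cite{Strassler}.

We first show that weakly coupled chiral Higgs sectors cannot avoid hard
breaking, and describe the confining block which replaces it. We then make the
mirror generation of~\cite{IRS} heavy. Finally, we classify all sectors of the
type sought in~\cite{IRS}, and prove the general result.

\section{Chiral Masses Without Hard Breaking}
\label{sec:soft}
As in~\cite{IRS}, a parity keeps the Higgs sector $V$ from mixing with the three
generations, and fractionally charged color singlets are forbidden. Thus $V$ is
a representation of
\begin{equation}
 G=[{\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)_Y]/Z_6 ,
\end{equation}
which is what we mean by standard charge quantization. We abbreviate $(1,d)_Y$
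as ${\bf d}_Y$, so that $H_u={\bf 2}_{1/2}$ and $H_d={\bf 2}_{-1/2}$. A
representation is {\it vectorlike} if it admits a nondegenerate invariant mass
term.

Suppose first that the gauge group is just $G$, and that only singlets and the
neutral components of $H_u$ doublets have expectation values. By a rotation among
the doublets, only one has $\langle H_u^0\rangle=v\neq0$. Let $\cM_0$ be the
tree-level mass matrix of the gauginos and the fermions in $V$. It comes from an
arbitrary polynomial superpotential, the supersymmetric gaugino couplings, and
arbitrary $G$-invariant masses, including Majorana and Dirac gaugino masses. We
claim that {\it if $V$ is anomaly-free and chiral, $\cM_0$ leaves a charged or
colored fermion massless.}

Assume the contrary. For each color representation $r$ and electric charge $q$,
other than $(1,0)$, the submatrix $\cM_{r,q}$ which pairs $(r,q)$ with
$(\bar r,-q)$ is then square and nonsingular. Let $\nu_{r,q}$ be twice the sum of
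$T_3$ over its rows and columns. By $T_3$ invariance, every monomial
$v^a\bar v^b$ in $\det\cM_{r,q}$ has $a-b=\nu_{r,q}$. The only charged mass term
containing $\bar v$ is $g\bar v\,\widetilde W^-\widetilde H_u^+$. The $\nu_{r,q}$
are therefore integers satisfying
\begin{equation}
 \nu_{1,\pm1}\geq-1,\qquad \nu_{r,q}\geq0\ \ \mbox{otherwise}.
 \label{eq:pos}
\end{equation}
For $r\neq1$, tracelessness of $T_3$ gives $\sum_q\nu_{r,q}=0$, so each term
vanishes. The anomaly condition $\tr\,T_3Q_{\rm em}^2=2\,\tr\,T_3^2Y=0$ now reads
\begin{equation}
 \nu_{1,1}+4\nu_{1,2}+9\nu_{1,3}+\dots=0 .
\end{equation}
Together with Eq.~(\ref{eq:pos}), this forces $\nu_{1,q}=0$ for $q\geq2$.

The determinants for colored states and for $|q|\geq2$ are thus independent of
$v$, and remain nonzero at $v=0$. There $\cM_0$ is $G$-invariant, so the fermions
split into a vectorlike part and the kernel. The kernel contains only colorless
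states with $|q|\leq1$, and so consists of copies of ${\bf 1}_0$, ${\bf 3}_0$,
${\bf 2}_{\pm1/2}$ and ${\bf 1}_{\pm1}$. The SU$(2)^2Y$ anomaly equates the
numbers of ${\bf 2}_{\pm1/2}$, and $\tr\,Y=0$ then equates those of
${\bf 1}_{\pm1}$. Hence $V$ is vectorlike, which is a contradiction. This last
step also proves a pattern observed in~\cite{IRS}: a colorless chiral Higgs
sector always contains a state with $|q|\geq2$.

Now let the full mass matrix be $\cM_0+\delta\cM$, where $\delta\cM$ contains
hard breaking, loops, and the small expectation values of other multiplets.
Acting on a null vector of $\cM_0$, we find that some charged or colored fermion
has
\begin{equation}
 m\leq\|\delta\cM\| .
\end{equation}
A mass above 100~GeV requires the equivalent of a non-holomorphic Yukawa coupling
of at least about $0.6$. No choice of field content allows these effects to be
small.

\subsection*{A Confining Block}
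We therefore enlarge the gauge group. Let $F$ be a representation of the SM gauge
algebra with
\begin{equation}
 \dim F=2N+4\geq6,\qquad \tr_FY=0 .
 \label{eq:F}
\end{equation}
Introduce preons $P$ in $F$ and in the fundamental of a hypercolor group
Sp$(N)$, where Sp$(1)={\rm SU}(2)$. Eq.~(\ref{eq:F}) cancels the global Sp$(N)$
anomaly and the Sp$(N)^2Y$ anomaly. The theory is asymptotically free. Below its
scale $\Lambda$ it is described by unconstrained mesons $M=PP$ in $\wedge^2F$,
which are regular at the origin and have a superpotential proportional to
$\Pf M/\Lambda^{2N+1}$~\cite{Seiberg,IP}.

Following~\cite{RT}, add hypercolor singlets $E$ in $\wedge^2F^*$, with
\begin{equation}
 W=\sum_i y_iE_i(PP)_i ,
 \label{eq:flip}
\end{equation}
where $i$ labels SM multiplets and the $y_i$ are small and nonzero. The $E$
equations of motion set $M=0$. Since the Pfaffian is at least cubic, the $M$
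equations then set $E=0$. In this unique vacuum every field has a supersymmetric,
SM-invariant mass
\begin{equation}
 m_i\simeq\kappa\,y_i\Lambda ,
 \label{eq:mass}
\end{equation}
where the constant $\kappa\neq0$ comes from normalizing the mesons. We call this
system a {\it block}. Counting hypercolor as a multiplicity, its SM content is
\begin{equation}
 \rho(F)=(\dim F-4)\,F+\wedge^2F^* .
 \label{eq:rho}
\end{equation}
This is anomaly-free, because the antisymmetric tensor of SU$(d)$ has anomaly
$d-4$. Our task is to assemble a prescribed $V$ from blocks without using $H_d$.

\section{A Heavy Mirror Fourth Generation}
\label{sec:mirror}
The principal model of~\cite{IRS} has the chiral content
\begin{equation}
 \overline{Q'}(\bar3,2)_{-\frac16},\ t'(3,1)_{\frac23},\
 b'(3,1)_{-\frac13},\ H_u,\ \tau'(1,1)_{-1}.
\end{equation}
We keep these fields as hypercolor singlets, and add two SU(2) hypercolor groups
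with scales $\Lambda_{1,2}$ and doublets
\begin{align}
 {\rm SU}(2)_1:&\quad c\,(3,1)_{\frac16},\ \ s\,(1,1)_{-\frac12},\ \
 w\,(1,2)_0,\nonumber\\
 {\rm SU}(2)_2:&\quad \bar c\,(\bar3,1)_{-\frac16},\ \
 \bar s\,(1,1)_{\frac12},\ \ r_\pm\,(1,1)_{\pm\frac12}.
\end{align}
We also add two pairs $D_a(3,1)_{-1/3}+\overline D_a$ and three singlets $S_i$.
Taken together, the additions are vectorlike under the SM, and none is an $H_u$
or an $H_d$. Each hypercolor group satisfies Eq.~(\ref{eq:F}). With a coupling
understood in each term, Eq.~(\ref{eq:flip}) becomes
\begin{align}
 W={}&H_u\,sw+\overline{Q'}\,cw+D_1\,cc+\overline D_1\,cs+S_1\,ww\nonumber\\
 &+t'\,\bar cr_-+b'\,\bar cr_++\tau'\,\bar sr_++S_2\,\bar sr_-\nonumber\\
 &+\overline D_2\,\bar c\bar c+D_2\,\bar c\bar s+S_3\,r_+r_- .
 \label{eq:mirrorW}
\end{align}
All $15+15$ mesons appear, so every state is massive.

The meson $sw$ is a ${\bf 2}_{-1/2}$. Gauge invariance forbids a bare Higgsino
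mass, and the first term of Eq.~(\ref{eq:mirrorW}) generates
\begin{equation}
 \mu\simeq\kappa\,y_H\Lambda_1 .
\end{equation}
We take $y_H$ to be much smaller than the other couplings, which is technically
natural, and the soft terms to be much smaller than the exotic masses $m$. Below
$m$ the field content is then that of the MSSM. Since $m$ is electroweak
invariant, the exotic contributions to $S$, $T$, $gg\to h$ and
$h\to\gamma\gamma$ fall as $v^2/m^2$. The exclusion of~\cite{Eberhardt} does not
apply, and direct searches are evaded by raising $\Lambda_{1,2}$ at fixed $\mu$.

The up-type Yukawa couplings are renormalizable. The down-type ones can now be
holomorphic,
\begin{equation}
 \delta W=\frac{sw}{M_*}\left(a_{ij}Q_i\bar d_j+b_{ij}L_i\bar\ell_j\right),
 \label{eq:down}
\end{equation}
and are suppressed by $\kappa\Lambda_1/M_*$, in the spirit of~\cite{Hybrid}.
The bottom mass requires $M_*$ to be within one or two orders of magnitude of
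$\kappa\Lambda_1$, but both scales can be far above the weak scale.

We must also let the heavy states decay. It is enough to add
\begin{equation}
 \delta W=\lambda_1\overline{Q'}H_ub'
 +(\lambda_2b'+\lambda_3D_2)\,\bar u\bar\ell+\lambda_4\overline D_2QL ,
 \label{eq:decay}
\end{equation}
where the $\lambda_{1,2}$ terms are taken from~\cite{IRS}. These open decays for
the massive multiplets containing $\bar cr_+$, $\bar c\bar s$, $\bar c\bar c$ and
$cw$. The two Pfaffians consist of the vertices
\begin{gather}
 (cc)(cw)(sw),\quad (cs)(cw)(cw),\quad (ww)(cc)(cs),\nonumber\\
 (\bar cr_-)(\bar cr_+)(\bar c\bar s),\quad
 (\bar sr_+)(\bar cr_-)(\bar c\bar c),\nonumber\\
 (\bar sr_-)(\bar cr_+)(\bar c\bar c),\quad
 (r_+r_-)(\bar c\bar s)(\bar c\bar c).
\end{gather}
Read in order, each vertex connects its first meson to states which are light or
already unstable. Every heavy state can therefore decay to MSSM fields, possibly
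through virtual heavy states.

These couplings do not induce proton decay. Assign to
$(c,s,w,\bar c,\bar s,r_+,r_-)$ the charges $(-1,-3,3,1,-3,-3,3)$ in units of
$(B,L)=(\frac16,\frac12)$, and to each elementary field in
Eq.~(\ref{eq:mirrorW}) the charge opposite to that of its meson. Then $B$ and $L$
are preserved by Eqs.~(\ref{eq:mirrorW}), (\ref{eq:down}) and (\ref{eq:decay}),
and have no hypercolor anomaly.

The new fields change the one-loop coefficients $(b_Y,b_2,b_3)$ from the MSSM
values $(11,1,-3)$ to $(17,3,3)$. For a threshold at 100~TeV, where
$\alpha^{-1}_{Y,2,3}\approx(88,30,13)$, this content has no one-loop Landau pole
below $10^{16}$~GeV. The SM interactions are thus weak at the confinement scale,
as we assumed.

\section{All Models with a Chiral Higgs Sector}
\label{sec:all}
We now consider a general $V$, in two stages:
\begin{itemize}
 \item sectors whose charged and colored fermions can all get mass from
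 electroweak symmetry breaking, as required in~\cite{IRS};
 \item arbitrary anomaly-free sectors, which may be chiral even under color and
 electromagnetism.
\end{itemize}

It is convenient to allow formal differences of representations, and to write
tensor products as products. Define
\begin{equation}
 x={\bf 1}_1,\quad H={\bf 2}_{1/2},\quad C=(3,1)_{-1/3}.
\end{equation}
Characters of ${\rm SU}(3)\times{\rm SU}(2)$ are integer polynomials in the
fundamental characters. Every representation of $G$ is therefore an integer
polynomial in $x^{\pm1}$, $H$, $C$ and $C^*$. Its determinant is a power of $x$,
so its $\tr\,Y$ is an integer. We write $A\equiv B$ if $A-B$ is a difference of
vectorlike representations. In particular, $A^*\equiv-A$.

\subsection*{Sectors Made Massive by the Higgs}
Dividing the polynomial $V$ by $H-1-x$ gives
\begin{equation}
 V=(H-1-x)Z+V_0,\qquad V_0=V|_{H=1+x}.
\end{equation}
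The remainder $V_0$ is obtained by replacing each state of $V$ with a weak
singlet of the same color and charge. If all charged and colored states can be
massive, through operators of any dimension, then $V_0\equiv0$.

Let ${\bf 2}_L={\bf 2}_0$ and ${\bf 2}_R={\bf 1}_{1/2}+{\bf 1}_{-1/2}$, so that
$H-1-x=x^{1/2}({\bf 2}_L-{\bf 2}_R)$. Write $x^{1/2}Z=U_+-U_-$, where $U_\pm$ are
true representations, and set $U=U_++U_-^*$. Then
\begin{equation}
 V\equiv V_U=U\,{\bf 2}_L+U^*\,{\bf 2}_R .
 \label{eq:PS}
\end{equation}
Here $U$ is a representation of $G$ with its hypercharges shifted by $1/2$.
Conversely, any such $V_U$ is made massive by two Yukawa couplings, one to $H_u$
and one to $H_u^\dagger$.

To find the anomalies, use
\begin{equation}
 V-V^*=(U-U^*)({\bf 2}_L-{\bf 2}_R),
 \label{eq:odd}
\end{equation}
and take the trace of $e^\xi$, with $\xi=aT_3+bY+\xi_{\rm color}$. The last factor
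becomes $(a^2-b^2)/4+O(\xi^4)$, so
\begin{equation}
 \tr_V\xi=0,\qquad \tr_V\xi^3=\tfrac32\,b\,(a^2-b^2)\,\tr_UY .
\end{equation}
All local anomaly conditions reduce to one linear equation,
\begin{equation}
 \tr_UY=0 .
 \label{eq:lin}
\end{equation}
Since $\tr_UY-\frac12\dim U$ is an integer, $\dim U$ is then even. Twice the
SU(2) Dynkin index of $V_U$ equals $\dim U$ modulo 4, so the Witten anomaly
cancels too, as expected from~\cite{DL}. Eqs.~(\ref{eq:PS}) and (\ref{eq:lin})
are the complete classification, up to vectorlike matter, for any number of
multiplets. Every solution is a Pati--Salam family~\cite{PS} with $U$ in place of
the ${\bf 4}$ of SU(4).

If $\dim U=2$, Eq.~(\ref{eq:lin}) gives $U={\bf 2}_0$ or
${\bf 1}_y+{\bf 1}_{-y}$, and $V_U$ is vectorlike. A chiral sector thus has
$\dim U=2N+2\geq4$, and
\begin{equation}
 F_1=U^*+{\bf 2}_L,\qquad F_2=U+{\bf 2}_R
 \label{eq:two}
\end{equation}
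both satisfy Eq.~(\ref{eq:F}). These two blocks have the content
\begin{align}
 \rho(F_1)+\rho(F_2)={}&V_U+\wedge^2U+\wedge^2U^*+2\times{\bf 1}_0\nonumber\\
 &+2N\,(U+U^*+{\bf 2}_L+{\bf 2}_R),
 \label{eq:twocontent}
\end{align}
which is $V_U$ plus vectorlike matter. Hence ${\rm Sp}(N)\times{\rm Sp}(N)$ makes
any of these sectors heavy.\footnote{Gapping the ordinary Pati--Salam family by
interactions was proposed, in a lattice setting, in~\cite{YBX}.} The preons have
charges shifted by $1/2$, so none is an $H_u$ or an $H_d$. Hypercolor singlets
contain an even number of preons and have standard charges.

All four models of~\cite{IRS} turn out to have $\dim U=4$. The mirror generation
is $U=(\bar3,1)_{-1/6}+{\bf 1}_{1/2}$, for which Eq.~(\ref{eq:two}) gives the
model of Sec.~\ref{sec:mirror}. Up to vectorlike matter, the colorless models
are, in their original order:
\begin{enumerate}
 \item $U={\bf 2}_{-1}+{\bf 1}_{-3/2}+{\bf 1}_{7/2}$, with
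 \begin{align*}
  V_U={}&{\bf 3}_{-1}+{\bf 2}_{1/2}+{\bf 2}_{7/2}+{\bf 1}_2
   +{\bf 1}_{-3}+{\bf 1}_{-4}\\
  &+{\bf 2}_{3/2}+{\bf 2}_{-3/2}+{\bf 1}_1+{\bf 1}_{-1},\\
  \wedge^2U={}&{\bf 2}_{5/2}+{\bf 2}_{-5/2}+{\bf 1}_2+{\bf 1}_{-2}.
 \end{align*}
 \item $U=3\times{\bf 1}_{1/2}+{\bf 1}_{-3/2}$, with
 \begin{align*}
  V_U={}&3\times({\bf 2}_{1/2}+{\bf 1}_{-1}+{\bf 1}_0)\\
  &+{\bf 2}_{-3/2}+{\bf 1}_1+{\bf 1}_2,\\
  \wedge^2U={}&3\times({\bf 1}_1+{\bf 1}_{-1}).
 \end{align*}
 \item $U={\bf 3}_{1/2}+{\bf 1}_{-3/2}$, with
 \begin{align*}
  V_U={}&{\bf 4}_{1/2}+{\bf 2}_{1/2}+{\bf 3}_0+{\bf 3}_{-1}\\
  &+{\bf 2}_{-3/2}+{\bf 1}_1+{\bf 1}_2,\\
  \wedge^2U={}&{\bf 3}_1+{\bf 3}_{-1}.
 \end{align*}
\end{enumerate}
In each case the hypercolor group is ${\rm SU}(2)\times{\rm SU}(2)$, and
Eq.~(\ref{eq:twocontent}) contains no $H_d$.

\subsection*{The General Case}
For other choices of $U$, Eq.~(\ref{eq:twocontent}) may contain $H_u+H_d$ pairs.
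Moreover, a general anomaly-free $V$ is not of the form~(\ref{eq:PS}). We now
prove the result stated in the Introduction, which covers both situations. From
here on all representations are representations of $G$.

Extend Eq.~(\ref{eq:rho}) to $F$ of any dimension, always with $\tr_FY=0$. From
$\wedge^2(F+F')=\wedge^2F+\wedge^2F'+FF'$ we find
\begin{gather}
 \rho(F+1)\equiv\rho(F),\qquad \rho(F^*)\equiv-\rho(F),\label{eq:pad}\\
 \rho(F)+\rho(F')-\rho(F+F')\qquad\qquad\nonumber\\
 \qquad\qquad\equiv(F-\dim F)(F'-\dim F').\label{eq:key}
\end{gather}
By Eq.~(\ref{eq:pad}), any integer combination of $\rho$'s is equivalent to a sum
of actual blocks. We conjugate $F$ to change a sign, and add neutral singlets
until Eq.~(\ref{eq:F}) holds.

Call $F$ {\it clean} if neither $F$ nor $\wedge^2F$ contains
${\bf 2}_{\pm1/2}$. Both operations preserve this property. Write $A\sim B$ if
$A-B$ is equivalent to an integer combination of $\rho(F)$ with $F$ clean. The
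relation $\sim$ preserves all local anomalies.

To account for the $H_u$'s, take
\begin{equation}
 F_0={\bf 2}_{3/2}+{\bf 1}_{-2}+{\bf 1}_{-3}+2\times{\bf 1}_1 .
\end{equation}
The doublets in $\wedge^2F_0^*$ have $Y=\frac12,\frac32,-\frac52,-\frac52$, so
$\rho(F_0)$ contains one $H_u$ and no $H_d$. The difference
\begin{equation}
 V'=V-n\rho(F_0)
\end{equation}
is anomaly-free and does not involve ${\bf 2}_{\pm1/2}$. We will show that
$V'\sim0$.

{\it Step 1: Products.} Let $J$ be the set of differences $A-B$ with
$\dim A=\dim B$ and $\tr_AY=\tr_BY$. It is closed under multiplication by any
representation.\footnote{Filtering a representation ring by ideals of this kind
is standard in $K$-theory~\cite{Atiyah}.} For $A-B$ and $A'-B'$ in $J$, we claim
that
\begin{equation}
 (A-B)(A'-B')\sim0 ,
 \label{eq:prod}
\end{equation}
provided that $(A+B)(A'+B')$ contains no ${\bf 2}_{\pm1/2}$.

Let $d=\dim A$ and $\eta=\tr_AY$, and define $d'$ and $\eta'$ likewise. If
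$d\leq1$ then $A=B$, and similarly for $d'$, so we may assume $d,d'\geq2$. For an
integer $m$, set
\begin{align}
 F_A&=x^mA+x^{-dm-\eta},\nonumber\\
 F_{A'}&=x^{-m}A'+x^{d'm-\eta'},
\end{align}
and define $F_B$ and $F_{B'}$ in the same way. All four have $\tr\,Y=0$, and
\begin{equation}
 (A-B)(A'-B')=(F_A-F_B)(F_{A'}-F_{B'}).
\end{equation}
The right side is a signed sum of four products of the form in
Eq.~(\ref{eq:key}), with $F\in\{F_A,F_B\}$ and $F'\in\{F_{A'},F_{B'}\}$.

It remains to choose $m$ so that each $F+F'$ is clean, which makes $F$ and $F'$
clean as well. A weak doublet in $F+F'$ or $\wedge^2(F+F')$ either lies in
$(A+B)(A'+B')$, or has a hypercharge linear in $m$ with one of the slopes
\begin{equation}
 \pm1,\quad\pm2,\quad -d\pm1,\quad d'\pm1 .
\end{equation}
None of these vanishes, so any sufficiently large $m$ will do. This proves
Eq.~(\ref{eq:prod}).

{\it Step 2: Singlets.} Since $x^k(1-x)^2\in J$, Step~1 gives $x^k(1-x)^4\sim0$
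for all $k$. This recursion reduces any polynomial in $x^{\pm1}$ to a combination
of $x^{-1}$, $1$, $x$ and $x^2$, and hence to $\alpha x+\beta x^2$. If the
polynomial is anomaly-free, then $\alpha+2\beta=\alpha+8\beta=0$, and it is
$\sim0$.

Write $A\approx B$ if $A\sim B$ up to a polynomial in $x^{\pm1}$. It now suffices
to show that $V'\approx0$. The relation $\approx$ preserves the SU$(3)^3$,
SU$(3)^2Y$ and SU$(2)^2Y$ anomalies.

{\it Step 3: Shifting hypercharges.} For an irreducible $A$, apply Step~1 with
$B=\det A+\dim A-1$, $A'=1+x^{2a}$ and $B'=2x^a$. We get
\begin{equation}
 A\approx2x^aA-x^{2a}A ,
 \label{eq:shift}
\end{equation}
whenever none of the three multiplets is ${\bf 2}_{\pm1/2}$. This holds for each
multiplet in $V'$ when $a$ is large.

{\it Step 4: Reducing to fundamentals.} Expand each such $A$ as a polynomial in
$x^{\pm1}$ and in
\begin{equation}
 H-1-x,\quad C-2-x^{-1},\quad C^*-2-x ,
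 \label{eq:gens}
\end{equation}
all of which lie in $J$. A monomial of degree two or more in the
variables~(\ref{eq:gens}) is a product of two elements of $J$. After we multiply
it by $x^a$ or $x^{2a}$ with $a$ large, all hypercharges in the product exceed
$1/2$, so Step~1 removes it. The terms of degree zero are singlets. By
Eq.~(\ref{eq:shift}), $V'$ is therefore reduced to a combination of $x^kC$,
$x^kC^*$ and doublets ${\bf 2}_Y$ with $Y\geq3/2$.

Now use $x^kC^*\equiv-x^{-k}C$, and apply Eq.~(\ref{eq:shift}) repeatedly with
$a=1$. This leaves
\begin{equation}
 V'\approx n_1C+n_2\,xC+n_3\,{\bf 2}_{3/2}+n_4\,{\bf 2}_{5/2},
\end{equation}
with integers $n_i$.

{\it Step 5: Anomalies.} The SU$(3)^3$ and SU$(3)^2Y$ conditions are $n_1+n_2=0$
and $-n_1+2n_2=0$, so $n_1=n_2=0$. The SU$(2)^2Y$ condition is $3n_3+5n_4=0$, so
$(n_3,n_4)$ is a multiple of $(-5,3)$. Eq.~(\ref{eq:shift}) with $a=1$, used
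twice, gives ${\bf 2}_{9/2}\approx3\times{\bf 2}_{5/2}-2\times{\bf 2}_{3/2}$.
With $A={\bf 2}_{-3/2}$ and $a=3$ it gives
\begin{align}
 0&\approx{\bf 2}_{-3/2}-2\times{\bf 2}_{3/2}+{\bf 2}_{9/2}\nonumber\\
 &\approx-5\times{\bf 2}_{3/2}+3\times{\bf 2}_{5/2}.
\end{align}
Thus $V'\approx0$, and by Step~2, $V'\sim0$.

We have obtained an equality of true representations,
\begin{equation}
 V+R_1=n\rho(F_0)+\sum_j\rho(F_j)+R_2 ,
 \label{eq:final}
\end{equation}
where the $F_j$ are clean and satisfy Eq.~(\ref{eq:F}), and $R_{1,2}$ are
vectorlike. Neither $V$ nor the blocks contain $H_d$. Hence $R_1$ and $R_2$
contain equally many $H_u+H_d$ pairs, and we delete these from both.

The right side of Eq.~(\ref{eq:final}) defines the theory. Each block has its own
hypercolor group and the superpotential~(\ref{eq:flip}), and $R_2$ has ordinary
mass terms. The left side shows that the content is $V$ plus vectorlike matter
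with no ${\bf 2}_{\pm1/2}$. By Sec.~\ref{sec:soft}, all states are massive in a
supersymmetric, $G$-invariant vacuum. This completes the proof.

Each $H_u$ is one of the fields $E_i$ of an $F_0$ block. For $n\geq1$, taking one
of their couplings small leaves just the MSSM Higgs pair at low energy. Its $H_d$
is a preon bilinear, so the operators~(\ref{eq:down}) are available in every
model.

\section{Discussion}
We have shown that anomaly cancellation is the only obstruction to giving a
chiral Higgs sector large supersymmetric masses. At weak coupling and with soft
breaking, the answer to the question of~\cite{IRS} is that $H_d$ is required.
With confinement it need not be a field of the theory, whatever chiral matter is
chosen to replace it. The new states then decouple, so precision electroweak and
Higgs data cannot exclude chiral Higgs sectors as a class.

The case $n=0$ is of independent interest. Together with the cases $n>0$ and
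their conjugates, it extends the examples of~\cite{RT,Tong} to every anomaly-free
representation of $G$. Steps~1 and~2 alone do the same for every set of integer
U(1) charges with $\sum q=\sum q^3=0$. This supports the conjecture of Seiberg,
discussed in~\cite{Tong}, that theories with equal anomalies can be deformed into
one another.

Two limitations should be kept in mind. First, the general proof is not
economical. It may use many blocks and large hypercharges, and at the measured
gauge couplings one must check in each case that the SM interactions are weak at
$\Lambda$. We did this for the mirror generation, and Eq.~(\ref{eq:two}) is the
better starting point whenever it applies. Second, the Higgs sector is
renormalizable, but the down-type Yukawa couplings come from dimension-five
operators whose origin we have not specified. It would be useful to generate them
while keeping hypercolor asymptotically free, and to find a chiral Higgs sector
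whose completion preserves gauge coupling unification.

\end{document}
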